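\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newcommand\bG{{\mathbf G}}
\newcommand\bL{{\mathbf L}}
\newcommand\bS{{\mathbf S}}
\newcommand\bT{{\mathbf T}}
\newcommand\bZ{{\mathbf Z}}
\newcommand\BC{{\mathbb C}}
\newcommand\BF{{\mathbb F}}
\newcommand\BQ{{\mathbb Q}}
\newcommand\BR{{\mathbb R}}
\newcommand\BZ{{\mathbb Z}}
\newcommand\cP{{\mathcal P}}
\newcommand\GF{{\bG^F}}
\newcommand\LF{{\bL^F}}
\newcommand\SF{{\bS^F}}
\newcommand\SFl{{\bS^F_\ell}}
\newcommand\ZFl{{\bZ^F_\ell}}
\newcommand\eps{{\varepsilon}}
\newcommand\inv{^{-1}}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\SL{SL}
\title[The Enguehard--Michel theorem]
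{A short proof of the Enguehard--Michel theorem on Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Enguehard and Michel described the Sylow $\ell$-subgroups of a finite
reductive group in non-defining characteristic by means of a Sylow
$\Phi$-torus and its relative Weyl group, and determined when they are
abelian. We give a short proof of their theorem, including the prime $2$
and the Suzuki and Ree groups. Its two main steps follow from one
inequality, which says that $q$ is $\ell$-adically very close to a root of
unity. We also add a missing family to their list of exceptions.
\end{abstract}
\maketitle

\section{Introduction}
\begin{definition}\label{setting}
Throughout, $\bG$ is a connected reductive group over $\overline\BF_p$,
$F$ is an endomorphism of $\bG$, and $q>1$ is a real number, such that some
power $F^m$ is the Frobenius map of an $\BF_{q^m}$-structure. We fix a prime
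$\ell\ne p$, and write $A_\ell$ for the Sylow $\ell$-subgroup of a finite
abelian group $A$.
\end{definition}

This note gives a new proof of \cite[Theorem 3.2]{EM}, restated below as
Theorem \ref{main}. That theorem places a Sylow $\ell$-subgroup of $\GF$ in
the normalizer of a suitable torus $\bS$, describes it in terms of
$\bL=C_\bG(\bS)$ and $W_\Phi=N_\GF(\bS)/\LF$, and says when it is abelian.

The first description of these subgroups, type by type, is in \cite{GL}.
The tori $\bS$ come from the generic Sylow theory of \cite{BM}. For
Frobenius maps the theorem goes back to unpublished notes of Enguehard from
1992, and parts of it are in \cite{cabanes}, \cite[\S5]{malle} and
\cite[\S25]{MT}.

The proof in \cite{EM} has two halves. The first adds up the $\ell$-adic
valuations of the cyclotomic factors of $|\GF|$ and compares the sum with
the degrees of $W_\Phi$, which is a reflection group by a theorem of Lehrer
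and Springer. The prime $2$, the type ${}^3D_4$ and the Suzuki and Ree
groups need separate computations. The second half shows that the
$\ell$-elements of $W_\Phi$ act faithfully on $\SFl$. It uses modules over
Dedekind rings, a Galois twisting of eigenspaces, and a further discussion
of cases.

We replace each half by a few lines. Leaving aside ${}^2G_2$ with $\ell=2$,
there is a root of unity $\zeta$ which is $\ell$-adically closer to $q$ than
to any other root of unity. Hence the valuation of $|\GF:\LF|$, a product of
factors $q$ and $q-\xi$ with $\xi\ne\zeta$ a root of unity, does not change
when $q$ is replaced by $\zeta$. But this substitution gives $|W_\Phi|$ up
to a root of unity, so $N_\GF(\bS)$ has index prime to $\ell$. The same
inequality, applied to the eigenvalues of $(F-1)\inv(g-1)$, shows that no
$g\ne1$ in $W_\Phi$ acts trivially on $\SFl$. We need neither the theorem of
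Lehrer and Springer, nor the valuations of the individual cyclotomic
factors, nor the isomorphism type of $\SF$.

Several ingredients are borrowed. The value at $\zeta$ just mentioned is a
form of the generic Sylow congruence of \cite[3.4]{BM}; see also
\cite[\S2.3]{BMM}. Comparing $q$ with a nearby root of unity is the idea
behind ``untwisting'' in \cite{BrM} and \cite{GrL}. The faithfulness
argument is a variant of the lemma of \cite{M}, on which \cite{EM} also
relies. The contribution of this note is to deduce the whole theorem from
the congruence and the inequality.

Our numbering for \cite{EM} refers to the version dated 22 July 2016. Two
points in that version need correction; see Remarks \ref{missing} and
\ref{isogeny}.

\section{The generic Sylow tori}
The results of this section are known and do not involve $\ell$. We take for
granted the basic theory of reductive groups and of invariants of Weyl
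groups, including formulas \eqref{points}, \eqref{order} and \eqref{molien},
and prove the rest.

\subsection*{Tori and $q$-cyclotomic polynomials}
Let $\bT$ be an $F$-stable torus with cocharacter lattice $Y(\bT)$. On
$V=Y(\bT)\otimes\BC$ we have $F=q\phi$, where $\phi$ is real and of finite
order. We write $V(\phi,\zeta)$ for the $\zeta$-eigenspace of $\phi$. There
is an isomorphism
\begin{equation}\label{points}
\bT^F\simeq Y(\bT)/(F-1)Y(\bT),
\end{equation}
equivariant for the automorphisms of $\bT$ which commute with $F$; see
\cite[13.7]{DM}.

The {\em $q$-cyclotomic polynomial} of a root of unity $\zeta$ is the monic
polynomial $\Phi\in\BR[x]$ such that $q^{\deg\Phi}\Phi(x/q)$ is the minimal
polynomial of $q\zeta$ over $\BQ$. Let $\Phi_e$ denote the usual $e$-th
cyclotomic polynomial. If $q^\eta\in\BZ$ and $\zeta^\eta$ has order $e$,
then $q\zeta$ is a root of $\Phi_e(x^\eta/q^\eta)\in\BQ[x]$, so $\Phi$
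divides $\Phi_e(x^\eta)$. The roots $\xi$ of $\Phi$ are thus roots of unity,
permuted by inversion, and $\Phi(q)=\pm\prod_\xi(q\xi-1)$ is an integer.

The space $E=V(\phi,\zeta)$ is the $q\zeta$-eigenspace of the rational
operator $F$. Its conjugates under $\Aut(\BC)$ are therefore the spaces
$V(\phi,\xi)$ with $\Phi(\xi)=0$. Their sum is rational, so it is
$Y(\bT_\Phi)\otimes\BC$ for an $F$-stable subtorus $\bT_\Phi$, on which
$\phi$ has characteristic polynomial $\Phi^{\dim E}$.

\subsection*{Reflection cosets}
Let now $\bT$ be any $F$-stable maximal torus of $\bG$, with Weyl group $W$.
Then $\phi$ normalizes $W$. Changing $\bT$ amounts to replacing $\phi$ by an
element of $W\phi$, and every element of $W\phi$ occurs.

Choose algebraically independent homogeneous generators $f_1,\ldots,f_r$ of
the algebra of $W$-invariant polynomials on $V$, of degrees $d_i$, such that
$f_i\circ\phi=\eps_if_i$ for some roots of unity $\eps_i$. Put
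$\nu_\bG=\sum_i(d_i-1)$. Steinberg's order formula
(\cite[11.16]{st}, \cite[\S1.6]{GM}) reads
\begin{equation}\label{order}
|\GF|=O_\bG(q),\qquad\text{where}\qquad
O_\bG(x)=x^{\nu_\bG}\prod_i(x^{d_i}-\eps_i).
\end{equation}
Molien's formula for the graded trace of $\phi$ on the invariants, in the
variable $1/x$, reads
\begin{equation}\label{molien}
\frac{x^{2\nu_\bG}}{O_\bG(x)}=\frac1{|W|}\sum_{w\in W}\frac1{\det(x-w\phi)}.
\end{equation}
In particular $O_\bG$ is real and independent of $\bT$. For a torus it is
the characteristic polynomial of $\phi$.

The next proposition and its proof are due to Springer
\cite[\S3 and \S6]{Sp}.
\begin{proposition}\label{springer}
Let $\zeta$ be a root of unity, of multiplicity $a\ge0$ as a root of
$O_\bG$. The maximal spaces among the $V(w\phi,\zeta)$, $w\in W$, have
dimension $a$ and form one $W$-orbit.
\end{proposition}
\begin{proof}
The morphism $\pi=(f_1,\ldots,f_r):V\to\BC^r$ is finite and surjective, and
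its fibres are the $W$-orbits. So $y$ lies in some $V(w\phi,\zeta)$ if and
only if $\pi(\phi y)=\pi(\zeta y)$. This says that $\pi(y)$ lies in the
$a$-dimensional subspace $A$ on which the coordinates with
$\zeta^{d_i}\ne\eps_i$ vanish. Being irreducible, $A$ is the image of a
single eigenspace $E$. Then $\dim E=a$, and every $V(w\phi,\zeta)$ lies in
$\pi\inv(A)=\bigcup_{g\in W}gE$, hence in one of the $gE$.
\end{proof}

\subsection*{Sylow $\Phi$-tori}
Conjugate eigenspaces have the same dimension, so by Proposition
\ref{springer} all roots of a $q$-cyclotomic polynomial $\Phi$ have the same
multiplicity $n_\Phi\ge0$ in $O_\bG$. Thus
$$O_\bG=x^{\nu_\bG}\prod_{\Phi\in\cP}\Phi^{n_\Phi},\qquad\text{where}\qquad
\cP=\{\Phi\mid n_\Phi>0\}.$$
A {\em Sylow $\Phi$-torus} is an $F$-stable torus $\bS\subset\bG$ with
$O_\bS=\Phi^{n_\Phi}$; we allow $n_\Phi=0$. By Proposition \ref{springer},
$\bT_\Phi$ is one for a suitable $\bT$.

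Given such an $\bS$ and a root $\zeta$ of $\Phi$, we always choose $\bT$ to
contain $\bS$, and put
$$E=V(\phi,\zeta),\qquad W_\Phi=N_W(E)/C_W(E),\qquad \bL=C_\bG(\bS).$$
Then $\dim E=n_\Phi$ and $\bS=\bT_\Phi$. The group $\bL$ is connected
reductive with maximal torus $\bT$; let $W_\bL$ be its Weyl group. The
following is essentially \cite[3.4]{BM}.

\begin{proposition}\label{value}\leavevmode
\begin{enumerate}
\item $W_\bL=C_W(E)$ and $N_\GF(\bS)/\LF\simeq W_\Phi$, compatibly with the
actions on $\bS$.
\item The rational function $R=O_\bG/O_\bL$ takes at $\zeta$ the value
$\zeta^{2(\nu_\bG-\nu_\bL)}|W_\Phi|$.
\end{enumerate}
\end{proposition}
\begin{proof}
The action of $W$ on $V$ commutes with $\Aut(\BC)$. So $w$ fixes $E$
pointwise exactly when it centralizes $\bS$, and it stabilizes $E$ exactly
when it normalizes $\bS$ and commutes with $F$ on $\bS$. By conjugacy of the
maximal tori of $\bL$, the group $N_\bG(\bS)/\bL$ consists of the
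automorphisms of $\bS$ induced by $N_W(\bS)$. Those which commute with $F$
form $(N_\bG(\bS)/\bL)^F$, which is $N_\GF(\bS)/\LF$ by Lang's theorem. This
proves (1).

Let $c(w)$ be the value at $\zeta$ of $(x-\zeta)^{n_\Phi}/\det(x-w\phi)$. By
Proposition \ref{springer} it is finite, and it is zero unless
$V(w\phi,\zeta)$ is one of the $|W:N_W(E)|$ translates of $E$. Conjugation by
$W$ shows that all translates contribute equally to $\sum_wc(w)$. Moreover
$V(w\phi,\zeta)=E$ exactly when $w\in C_W(E)=W_\bL$. Hence
$$|W_\Phi|\cdot\frac1{|W|}\sum_{w\in W}c(w)
=\frac1{|W_\bL|}\sum_{w\in W_\bL}c(w).$$
By \eqref{molien}, the average on the left is the value at $\zeta$ of
$(x-\zeta)^{n_\Phi}x^{2\nu_\bG}/O_\bG$, which is not zero. The average on
the right is the corresponding value for $\bL$. Their quotient gives (2).
\end{proof}

\subsection*{Descent of scalars}
Suppose that $\bG_1$ is quasi-simple and that
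\begin{equation}\label{descent}
\bG=\bG_1^n,\qquad F(g_1,\ldots,g_n)=(g_2,\ldots,g_n,F_1(g_1)).
\end{equation}
The number attached to $(\bG_1,F_1)$ is $q^n$. Here we follow the
conventions of \cite{EM}: $\cP$ and $n_\Phi$ refer to $(\bG_1,F_1)$, a Sylow
$\Phi$-torus of $\bG$ is an $F$-stable torus $\bS$ with
$O_\bS=\Phi(x^n)^{n_\Phi}$, and $E$ and $W_\Phi$ are defined as above from a
root $\zeta$ of $\Phi(x^n)$.

\begin{lemma}\label{reduction}
Such a torus $\bS$ is equal to $\bS_1^n$ for a Sylow $\Phi$-torus $\bS_1$ of
$\bG_1$, and the groups $W_\Phi$ for $\bG$ and for $\bG_1$ are isomorphic.
\end{lemma}
\begin{proof}
An $F$-stable maximal torus containing $\bS$ has the form $\bT_1^n$ with
$\bT_1$ stable under $F_1$. For each root $\zeta$ of $\Phi(x^n)$, the shape
of $F$ gives
$$E=\{(y,q\zeta y,\ldots,(q\zeta)^{n-1}y)\mid y\in E_1\},$$
where $E_1$ is the $(q\zeta)^n$-eigenspace of $F_1$ on $Y(\bT_1)\otimes\BC$.
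As $\dim E\ge n_\Phi\ge\dim E_1$, the torus $\bS_1=(\bT_1)_\Phi$ is a Sylow
$\Phi$-torus. The formula shows that $\bS\subset\bS_1^n$, and the dimensions
agree. It also shows that $(w_1,\ldots,w_n)$ stabilizes $E$ exactly when the
$w_j$ stabilize $E_1$ and agree on it, whence the last assertion.
\end{proof}

\section{The Sylow $\ell$-subgroups}
From now on $(\bG,F)$ is as in \eqref{descent}.
\begin{definition}\label{dl}
Let $\eta\ge1$ be minimal with $q^{n\eta}\in\BZ$. Let $d=d(\ell)$ be the
order of $q^{n\eta}$ modulo $\ell$, or modulo $4$ if $\ell=2$. Let $D(\ell)$
be the set of $e$ for which $\Phi_e(x^\eta)$ has a divisor $\Psi\in\cP$ with
$\ell\mid\Psi(q^n)$.
\end{definition}

Let $W_1\phi_1$ be the coset attached to $\bG_1$, and $\delta$ the order of
$\phi_1$ modulo $W_1$. Recall from \cite[\S11]{st} that there are two
possibilities. Either $\eta=1$, and $W_1\phi_1$ contains an automorphism
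$\tau$ of the Dynkin diagram, of order $\delta\le3$. Or $\eta=\delta=2$,
the integer $q^{2n}$ is an odd power of $p$, and the type is ${}^2B_2$ or
${}^2F_4$ with $p=2$, or ${}^2G_2$ with $p=3$. We call {\em case} (R) the
case $\ell=\eta=2$, that is, type ${}^2G_2$ with $\ell=2$.

The following is \cite[Theorem 3.2]{EM}, with the type ${}^2D_r$, $r$ even,
added in (4).
\begin{theorem}\label{main}
Suppose that $\ell$ divides $|\GF|$, that is, $D(\ell)\ne\emptyset$.
\begin{enumerate}
\item $d\in D(\ell)$.
\item Exactly one $\Phi\in\cP$ divides $\Phi_d(x^\eta)$ and satisfies
$\ell\mid\Phi(q^n)$. Let $\bS$ be a Sylow $\Phi$-torus and $\bZ$ the
connected centre of $\bL=C_\bG(\bS)$. Then $N_\bG(\bS)$ contains a Sylow
$\ell$-subgroup $Q$ of $\GF$ such that $\ZFl$ is normal in $Q$ and $Q/\ZFl$
is isomorphic to a Sylow $\ell$-subgroup of $W_\Phi$.
\item Outside case {\rm(R)}, the following are equivalent: $Q$ is abelian;
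$|D(\ell)|=1$; $|W_\Phi|$ is prime to $\ell$. In case {\rm(R)} we have
$|D(\ell)|=2$, $|W_\Phi|=6$ and $Q\simeq(\BZ/2)^3$.
\item $\ZFl\ne\SFl$ precisely in the following cases, and in each of them
$\bZ=\bL$ is a maximal torus:
\begin{itemize}
\item $\ell=3$ and $\bG_1$ has type ${}^3D_4$;
\item $\ell=2$, $d=1$ and $\bG_1$ has type ${}^2A_r$ $(r\ge2)$, ${}^2D_r$ or
${}^2E_6$;
\item $\ell=2$, $d=2$ and $\bG_1$ has type $A_r$ $(r\ge2)$, $D_r$ $(r$
odd$)$, $E_6$ or ${}^2D_r$ $(r$ even$)$.
\end{itemize}
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{reduction}, the groups $\bS$, $\bZ$, $\bL$ and $N_\bG(\bS)$
are the $n$-th powers of their analogues in $\bG_1$, and the first
projection identifies their $F$-fixed points with the $F_1$-fixed points of
these analogues. So we may assume $n=1$.

Extend the $\ell$-adic valuation of $\BQ$ to a valuation $v$ of
$\overline\BQ\subset\BC$. Lemma \ref{close} provides a root of unity $\zeta$
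with $v(q-\zeta)>0$ and
\begin{equation}\label{key}
v(q-\zeta)>v(\zeta-\xi)\quad\text{for every root of unity }\xi\ne\zeta,
\end{equation}
where in case (R) we also exclude $\xi=\bar\zeta$. By the same lemma, the
$q$-cyclotomic polynomial $\Phi$ of $\zeta$ is the only one which divides
$\Phi_d(x^\eta)$ and has $\ell\mid\Phi(q)$. Let $\bS$ be a Sylow
$\Phi$-torus, for the moment possibly trivial, and keep the notation of
Proposition \ref{value}.

\medskip\noindent
{\em Step 1. The index of $N_\GF(\bS)$ in $\GF$ is prime to $\ell$.}

By \eqref{order}, $R=O_\bG/O_\bL$ is a product of integer powers of $x$ and
of factors $x-\xi$ with $\xi$ a root of unity. By Proposition
\ref{value}(2), $\xi=\zeta$ does not occur, and neither does $\bar\zeta$
since $R$ is real. So \eqref{key} gives $v(q-\xi)=v(\zeta-\xi)$ for each
factor. Also $v(q)=v(\zeta)=0$. Therefore
$$v(|\GF:\LF|)=v(R(q))=v(R(\zeta))=v(|W_\Phi|)=v(|N_\GF(\bS):\LF|).$$

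\medskip\noindent
{\em Step 2. Outside case {\rm(R)}, $W_\Phi$ acts faithfully on $\SFl$.}

Let $M=Y(\bS)\otimes\BZ_{(\ell)}$, so that $\SFl\simeq M/(F-1)M$ by
\eqref{points}. If $g\in N_W(E)$ acts trivially on this group, then
$h=(F-1)\inv(g-1)$ maps $M$ into itself, so its eigenvalues have
non-negative valuation. The complex conjugate $\bar E$ of $E$ is $g$-stable,
and $F$ acts on it as $q\zeta\inv$. Each eigenvalue $\omega$ of $g$ on
$\bar E$ thus gives an eigenvalue $(\omega-1)/(q\zeta\inv-1)$ of $h$. Hence
$v(\zeta-\zeta\omega)\ge v(q-\zeta)$, and $\omega=1$ by \eqref{key}. Having
finite order, $g$ is trivial on $\bar E$, hence on $E$.

\medskip\noindent
{\em Step 3. The prime $\ell$ divides $|\LF:\SF|$ precisely in the cases
listed in {\rm(4)}. In these cases $\bL=\bT$ and $\ell$ divides $|W_\Phi|$.}

Suppose first that $\ell\nmid2\delta$, so that $m=d\eta\delta$ is prime to
$\ell$. The element $\phi^m$ lies in $W$ and fixes $E$ pointwise, so it lies
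in $W_\bL$. The pairs $(d_i,\eps_i)$ attached to the reductive group
$\bL/\bS$ therefore satisfy $\eps_i^m=1$. As $\dim E$ is maximal, no element
of $W_\bL\phi$ has the eigenvalue $\zeta$ on $Y(\bT/\bS)\otimes\BC$. By
Proposition \ref{springer} for $\bL/\bS$, it follows that $\zeta^{d_i}$ and
$\eps_i$ are distinct $m$-th roots of unity. So $v(\zeta^{d_i}-\eps_i)=0$,
whence $v(q^{d_i}-\eps_i)=0$. By \eqref{order}, $|\LF:\SF|=|(\bL/\bS)^F|$ is
prime to $\ell$.

Suppose next that $\ell\mid2\delta$ and $\eta=1$. Then $\ell\le3$, so
$d\le2$ and $\zeta=\pm1$. Put $\sigma=\tau$ if $d=1$ and $\sigma=-w_0\tau$
if $d=2$, where $w_0$ is the longest element of $W$. Then $\sigma$ is a
diagram automorphism and $\zeta\sigma\in W\phi$. The sum $\rho$ of the
positive coroots lies in $V(\zeta\sigma,\zeta)$, so by Proposition
\ref{springer} we may choose the positive system so that $\rho\in E$. Since
$\rho$ has trivial stabilizer in $W$, we get $W_\bL=1$ and
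$\phi=\zeta\sigma$. Thus $\bL=\bT$ and $F=u\sigma$, where
$u=\zeta q\equiv1\pmod\ell$. If $c_1,\ldots,c_k$ are the lengths of the
cycles of $\sigma$ on the simple coroots, then $\dim\bS=k$, and
\eqref{points} gives
$$\pm|\bT^F:\SF|=\prod_j\frac{u^{c_j}-1}{u-1}\equiv\prod_jc_j\pmod\ell.$$
As $\sigma$ has order at most $3$, this index is divisible by $\ell$ exactly
when $\sigma$ has order $\ell$. That gives the list in (4), because $-w_0$
is the non-trivial diagram automorphism in types $A_r$ ($r\ge2$), $D_r$ ($r$
odd) and $E_6$, and is trivial otherwise. In the listed cases $\ell$ divides
$|W|$, and $|C_W(\sigma)|\equiv|W|\pmod\ell$. As
$C_W(\sigma)\subset N_W(E)=W_\Phi$, the prime $\ell$ divides $|W_\Phi|$.

Only case (R) remains. There $O_\bG=x^6(x^2-1)(x^6+1)$ and $\Phi=x^2+1$, so
$\bS$ has dimension $2$ and $\bS=\bL=\bT$.

\medskip\noindent
{\em Step 4. Conclusion.}

We have $\bS\subset\bZ\subset\bL$, so Step 3 shows that $|\LF:\bZ^F|$ is
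always prime to $\ell$. Thus $\ZFl$ is the unique Sylow $\ell$-subgroup of
$\LF$, and (4) follows from Step 3. If $\bS$ were trivial we would have
$\bL=\bG$ and $\bZ=1$, so $\ell$ would not divide $|\GF|$. Hence
$\Phi\in\cP$, which proves (1) and the first assertion of (2).

Let $Q$ be a Sylow $\ell$-subgroup of $N_\GF(\bS)$. By Step 1 it is one of
$\GF$. It meets the normal subgroup $\LF$ in $\ZFl$, and maps onto a Sylow
$\ell$-subgroup of the quotient $W_\Phi$. This proves (2).

By the uniqueness of $\Phi$, the condition $|D(\ell)|=1$ says that
$\ell\nmid\Psi(q)$ for all $\Psi\ne\Phi$ in $\cP$, that is,
$\ell\nmid|\GF:\SF|$. By Step 1 this means that $\ell$ divides neither
$|W_\Phi|$ nor $|\LF:\SF|$, which by Step 3 is equivalent to
$\ell\nmid|W_\Phi|$. If this holds, then $Q=\ZFl$ is abelian. Conversely, if
$Q$ is abelian it centralizes its subgroup $\SFl$. Outside case (R), its
image in $W_\Phi$ is then trivial by Step 2, so $\ell\nmid|W_\Phi|$.

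In case (R) we have $R=x^6(x^2-1)(x^4-x^2+1)$ and $\zeta^2=-1$, so
$D(2)=\{1,2\}$ and $|W_\Phi|=|R(\zeta)|=6$. Acting faithfully on the line
$E$, the group $W_\Phi$ is cyclic, so it is the rotation subgroup of $W$.
A rotation $\theta$ of order $3$ satisfies $1+\theta+\theta^2=0$, so it
fixes no non-trivial element of $\bT^F_2$. This group has order $4$, as
$q^2+1\equiv4\pmod8$; hence it is $(\BZ/2)^2$, and $|Q|=8$. The elements of
$N_\bG(\bT)$ above $-1\in W$ invert $\bT$, so they all have the same square,
which is fixed by $W$ since $-1$ is central. For $g\in Q\setminus\bT$, the
element $g^2\in\bT^F_2$ is thus fixed by $\theta$, hence trivial. So $Q$ has
exponent $2$.
\end{proof}

\begin{remark}\label{missing}
The list of exceptions in \cite[Theorem 3.2]{EM} omits ${}^2D_r$ with $r$
even and $\ell=2$. Step 3 shows that this type is an exception for both
values of $d$. For example, in ${}^2D_4(5)$ we have $|\SF|=4^3$ and
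$|\bZ^F|=4^3\cdot6$.
\end{remark}

\begin{remark}\label{isogeny}
According to \cite[Proposition 2.13]{EM}, a semisimple group whose
components are permuted transitively by $F$ has the form \eqref{descent},
and the theorem is proved there for that form. In general this is true only
after passing to the simply connected cover. The cover has the same $W_\Phi$
and gives the same orders for $\GF$, $N_\GF(\bS)$, $\LF$, $\bZ^F$ and $\SF$,
since these depend only on $V$, $W$, $\phi$ and $Y(\bS)\otimes\BC$. In type
$G_2$ it is the group itself. So Theorem \ref{main} extends to all such
groups, except for the assertion that $Q$ is abelian only if $|D(\ell)|=1$.

That assertion does require \eqref{descent}. Take $n=2$ and $\bG_1=\SL_2$
over $\BF_5$, and divide $\bG_1^2$ by $\{\pm(1,1)\}$. The group of fixed
points has order $120$, and contains $\SL_2(5)/\{\pm1\}$ as well as the
central class of $(1,-1)$. It is therefore $\mathfrak A_5\times\BZ/2$, whose
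Sylow $2$-subgroups are abelian, although $D(2)=\{1,2\}$.
\end{remark}

\section{Appendix}
It remains to construct $\zeta$. The valuation $v$ is normalized by
$v(\ell)=1$. Recall that for a root of unity $\omega\ne1$ we have
\begin{equation}\label{unit}
v(1-\omega)=
\begin{cases}
1/(\ell^{b-1}(\ell-1))&\text{if $\omega$ has order $\ell^b$,}\\
0&\text{if the order of $\omega$ is not a power of $\ell$.}
\end{cases}
\end{equation}

\begin{lemma}\label{close}
Let $\eta$ and $d$ be as in Definition \ref{dl}, with $n=1$. There is a root
$\zeta$ of $\Phi_d(x^\eta)$ with $v(q-\zeta)\ge1$ which has the following
properties.
\begin{enumerate}
\item $v(q-\zeta)>v(\zeta-\xi)$ for every root of unity $\xi\ne\zeta$, where
in case {\rm(R)} we also exclude $\xi=\bar\zeta$.
\item The $q$-cyclotomic polynomial of $\zeta$ is the only $q$-cyclotomic
divisor of $\Phi_d(x^\eta)$ whose value at $q$ is divisible by $\ell$. In
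case {\rm(R)} it is $x^2+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\ell$ be odd. Then $\ell$ divides the integer
$\Phi_d(q^\eta)=\prod(q-\zeta)$, where $\zeta$ runs over the roots of
$\Phi_d(x^\eta)$. These are distinct roots of unity of order prime to
$\ell$, so their differences have valuation $0$ by \eqref{unit}. Hence
exactly one factor $q-\zeta$ has positive valuation, which gives (2). For
this factor $v(q-\zeta)\ge1>1/(\ell-1)$, so (1) follows from \eqref{unit}.

Let $\ell=2$ and $\eta=1$. Then $\Phi_d=x-\zeta$, where $\zeta=\pm1$ is
congruent to $q$ modulo $4$. So (2) is clear, and $v(q-\zeta)\ge2$ gives
(1).

In case (R) we have $q^2\equiv3\pmod4$, so $\Phi_d(x^\eta)=x^2+1$. This is
irreducible over $\BR$, which gives (2). As $4$ divides $q^2+1$, one of the
two roots $\zeta$ has $v(q-\zeta)\ge1$, while $v(\zeta-\xi)\le1/2$ for
$\xi\ne\pm\zeta$ by \eqref{unit}.
\end{proof}

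\end{document}
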